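\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tran}{Tran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

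\begin{document}

\title[Arthur packets containing a tempered representation]{A short proof of the count of Arthur packets containing a tempered representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazeltine, Kumar, and Tung counted the local Arthur packets of a classical $p$-adic group which contain a given tempered representation supported in the integers. We give a short proof of their theorem. One inequality for Jacquet modules excludes every packet that should not occur, and a direct construction produces the others. The outcome is a closed formula, from which their recursion and their product formula are read off.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$, and let $G_n$ be $\Sp_{2n}(F)$, split $\SO_{2n+1}(F)$, or a quasi-split $\OO_{2n}(F)$. Arthur attached a finite packet $\Pi_\psi$ of irreducible representations to each local Arthur parameter $\psi$ of $G_n$ (\cite{Art13}). Different packets can overlap, so the set
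\[
\Psi(\pi)=\{\psi \mid \pi\in\Pi_\psi\}
\]
may be large. With the non-tempered Gan--Gross--Prasad conjectures (\cite[\S7]{GGP20}) in view, Hazeltine, Kumar, and Tung raised the following problem.

\begin{prob}[{\cite[Problem 1.1]{HKT26a}}]
Compute $|\Psi(\pi)|$ when $\pi$ is tempered.
\end{prob}

They solved it for representations supported in the integers, by a recursion for certain ``blocks'' and a product formula over the blocks. They apply this to theta lifts in \cite{HKT26b}. We reprove both formulas, for all the groups above, as Theorems \ref{thm block} and \ref{thm product}. Both come from the following statement.

\begin{thm}[Theorems \ref{thm criterion} and \ref{thm formula}]
Let $\pi$ be tempered, of good parity, and supported in the integers. Then $\pi\in\Pi_\psi$ if and only if $\psi$ satisfies the four explicit conditions of Definition \ref{def compatible}. The number of such $\psi$ is a product of sums \eqref{eq formula}, one for each supercuspidal representation $\rho$ in the parameter of $\pi$.
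\end{thm}

The proof in \cite{HKT26a} starts from the theorem that any two extended multi-segments of the same representation are connected by certain operators (\cite{Ato23, HLL22, HLL26}). Most of the work goes into tracking every operator that could apply, first inside a block and then across each kind of boundary between blocks.

We replace this analysis by an inequality. An increasing sequence of exponents in a Jacquet module of $\pi\in\Pi_\psi$ forces $\psi$ to have many summands of a certain shape (Lemma \ref{lem bound}). A tempered representation has three evident families of such sequences, and these already give all the constraints on $\psi$ beyond its diagonal restriction. It then remains to reach each surviving $\psi$ by one sequence of operators, which takes only a few moves on adjacent rows. Blocks enter only at the very end. We use no result of \cite{HKT26a}, and we need neither the connectedness theorem just mentioned nor the non-vanishing criterion for extended multi-segments. In their place we use the standard facts on Jacquet modules recalled in Theorems \ref{thm endoscopy} and \ref{thm tempered}.

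Several ideas come from earlier work. Controlling the Jacquet modules of a packet by transfer to $\GL_N$ is a method of M{\oe}glin, Waldspurger, and Xu (\cite{MW06, Xu17a, Xu17b}), and Lemma \ref{lem bound} is a variant of \cite[Proposition 8.3]{Xu17b}. From \cite{HKT26a} we take the notions of hats and chains, and the observation that a row passes a pair of identical one-point rows unchanged. For a single block, Definition \ref{def compatible} describes the supports of their multi-segments of type $Y_{\mathcal M}$. The related question of which tempered representations lie in a fixed packet is treated, by means of the operators, in an arXiv version of \cite{HLL22}.

\begin{rmk}
As in \cite{HKT26a}, the half-integer case is not treated. If $\pi$ has both integral and half-integral parts, then Proposition \ref{prop sufficient} shows that the count for the integral parts is a lower bound for $|\Psi(\pi)|$.
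\end{rmk}

The article is arranged as follows. The results that we quote are collected in \S\ref{sec background}, and the theorems are stated in \S\ref{sec results}. We show that our conditions are necessary in \S\ref{sec necessary} and sufficient in \S\ref{sec sufficient}. The counting is done in \S\ref{sec count}.

\section{Background}\label{sec background}

\subsection{Local Arthur packets}

We view a local Arthur parameter of $G_n$ as a representation
\[
\psi=\bigoplus_\rho\bigoplus_{i\in I_\rho}\rho\otimes S_{a_i}\otimes S_{b_i}
\]
of $W_F\times\SL_2(\BC)\times\SL_2(\BC)$. Here $\rho$ runs over irreducible unitary supercuspidal representations of general linear groups, and $S_k$ is the irreducible representation of $\SL_2(\BC)$ of dimension $k$. The parameter has \emph{good parity} if each summand is self-dual of the same type as $\psi$. By a theorem of M{\oe}glin (see \cite[Proposition 8.11]{Xu17b}), every packet arises from the packet of its good parity part by an irreducible parabolic induction. As in \cite{HKT26a}, we therefore assume good parity throughout.

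Put $A_i=\frac{a_i+b_i}{2}-1$ and $B_i=\frac{a_i-b_i}{2}$, so that $A_i\geq|B_i|$. We write $\supp_\rho(\psi)$ for the multi-set $\{[A_i,B_i]\}_{i\in I_\rho}$. We call such a multi-set a \emph{multi-segment} and its elements \emph{rows}. It is \emph{integral} if all $A_i\in\Z$. A row $[A,B]$ \emph{covers} the \emph{columns} $c=|B|,|B|+1,\dots,A$.

Let $\psi^\Delta$ be the restriction of $\psi$ to $W_F$ times the diagonal $\SL_2(\BC)$. By the Clebsch--Gordan formula, the multiplicity of $\rho\otimes S_{2c+1}$ in $\psi^\Delta$ is the number of rows of $\supp_\rho(\psi)$ covering $c$.

\begin{thm}[{\cite[Corollaire 4.2]{Moe09}}]\label{thm diagonal}
If $\Pi_{\psi_1}\cap\Pi_{\psi_2}\neq\emptyset$, then $\psi_1^\Delta=\psi_2^\Delta$.
\end{thm}

From now on we fix a self-dual $\rho$, a representation of $\GL_d(F)$, of the same type as the dual group of $G_n$. Thus $\supp_\rho(\psi)$ is always integral. We write $\rho_x=\rho|\cdot|^x$.

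\subsection{Jacquet modules}

Let $\pi$ be a finite length representation of $G_n$ or $\GL_n(F)$. Take its semisimplified Jacquet module for the standard Levi subgroup $\GL_d(F)\times G_{n-d}$ or $\GL_d(F)\times\GL_{n-d}(F)$, and let $\rho_x\otimes\Jac_x\pi$ be the sum of the terms with first factor $\rho_x$. We call $w=(x_1,\dots,x_k)$ a \emph{word of $\pi$} if
\[
\Jac_w\pi:=\Jac_{x_k}\cdots\Jac_{x_1}\pi\neq0.
\]
By Frobenius reciprocity, this holds if $\pi$ is irreducible and embeds in some $\rho_{x_1}\times\dots\times\rho_{x_k}\rtimes\sigma$. For general linear groups, the geometric lemma shows that the words of $\tau_1\times\tau_2$ are exactly the shuffles of a word of $\tau_1$ with a word of $\tau_2$.

Let $\Delta[x,y]$ be the irreducible subrepresentation of $\rho_x\times\rho_{x-1}\times\dots\times\rho_y$; it is omitted if $y=x+1$. Its words are the initial parts of $(x,x-1,\dots,y)$, and $\rho_z\times\Delta[x,y]\cong\Delta[x,y]\times\rho_z$ unless $z=x+1$ or $z=y-1$ (\cite{Zel80}). The Speh representation of a row $[A,B]$ is the irreducible subrepresentation
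\begin{equation}\label{eq Speh}
u[A,B]\hookrightarrow\Delta[B,-A]\times\Delta[B+1,-A+1]\times\dots\times\Delta[A,-B].
\end{equation}
Each of its nonempty words begins with $B$ (\cite[Theorem 2.1]{KL12}). The representation $\tau_\psi$ of $\GL_N(F)$ attached to $\psi$ is the product of the Speh representations of all summands of $\psi$.

Each $\pi\in\Pi_\psi$ carries a character $\langle\cdot,\pi\rangle$ of Arthur's finite abelian component group $\mathcal S_\psi$. Let $s_\psi$ be the image of $-1$ in the second $\SL_2(\BC)$. For $s\in\mathcal S_\psi$, put
\[
\Theta_{\psi,s}=\sum_{\pi\in\Pi_\psi}\langle s_\psi s,\pi\rangle\,\pi,\qquad \Theta_\psi=\Theta_{\psi,1}.
\]

\begin{thm}\label{thm endoscopy}
The following hold up to nonzero constant factors.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.2.1]{Art13})} The character $\Theta_\psi$ is stable, and its twisted transfer is the twisted character of $\tau_\psi$. If $s$ is represented by an element of order at most two with eigenspaces $\psi=\psi_+\oplus\psi_-$, then $\Theta_{\psi,s}$ is the endoscopic transfer $\Tran(\Theta_{\psi_+}\otimes\Theta_{\psi_-})$. Every $s$ has such a representative.
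\item \textup{(\cite[\S6 and Appendix C]{Xu17a})} The operator $\Jac_x$ preserves stability. For stable virtual characters $\Theta_\pm$, the character $\Jac_x\Tran(\Theta_+\otimes\Theta_-)$ is a linear combination of $\Tran(\Jac_x\Theta_+\otimes\Theta_-)$ and $\Tran(\Theta_+\otimes\Jac_x\Theta_-)$. Twisted transfer, which is injective, carries $\Jac_x$ to the Jacquet functor that removes $\rho_x$ on the left and $\rho_{-x}$ on the right.
\end{enumerate}
\end{thm}

Two usual conventions apply to this theorem. For even orthogonal groups, it concerns restrictions to $\SO_{2n}(F)$, taken up to the outer automorphism. For a symplectic factor of an endoscopic group, the eigenspace and $\rho$ are both twisted by the determinant of that eigenspace. Neither convention changes the set of words of a representation.

\subsection{Tempered representations}

A tempered representation $\pi$ lies in the packet of a unique parameter $\phi$ that is trivial on the second $\SL_2(\BC)$. Within this packet it is determined by a sign for each isomorphism class of summands of $\phi$ (\cite{Art13, AG17}). For an integer $c\geq0$, let $m_c$ be the multiplicity of $\rho\otimes S_{2c+1}$ in $\phi$, and let $\eta_c$ be its sign if $m_c>0$.

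\begin{defn}
An integer $c\geq1$ is a \emph{link} if $m_{c-1}>0$, $m_c>0$, and $\eta_{c-1}\neq\eta_c$.
\end{defn}

A non-split quasi-split $\OO_{2n}(F)$ has two pure inner forms, and both are allowed here. They are isomorphic groups, and their labellings multiply all the $\eta_c$ by a common sign (see \cite{AG17}). So the links are the same for both.

\begin{thm}\label{thm tempered}
Let $\pi$ and $\phi$ be as above, and let $x\geq0$ be an integer.
\begin{enumerate}
\item If $x\geq1$ and $m_x\geq1$, then $(x,\dots,x)$, with $m_x-1$ letters, is a word of $\pi$.
\item If $x\geq1$ is not a link, then $\pi\hookrightarrow\rho_x^{m_x}\rtimes\pi'$. Here $\pi'$ is tempered, and its parameter is $\phi$ with each $\rho\otimes S_{2x+1}$ replaced by $\rho\otimes S_{2x-1}$.
\item If $m_x=2k$, then $\pi\hookrightarrow\Delta[x,-x]^k\rtimes\pi'$. Here $\pi'$ is tempered, and its parameter is $\phi$ with each $\rho\otimes S_{2x+1}$ removed.
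\end{enumerate}
\end{thm}

Exponents denote repeated products. Parts (1) and (2) belong to Jantzen's computation of the highest derivatives of tempered representations. See \cite[Proposition 3.6]{Ato22b}, and \cite[Appendix C]{AGIKMS24} for quasi-split classical groups in general. Part (3) is Arthur's construction of tempered packets by parabolic induction.

\subsection{Extended multi-segments}

An \emph{extended multi-segment} $\EE$ consists of a parameter $\psi_\EE$ and, for each supercuspidal $\rho'$, a list $\EE_{\rho'}$ of the rows of $\supp_{\rho'}(\psi_\EE)$ with extra data. A row with its data is written $([A,B],l,\eta)$. With $b=A-B+1$, we have $l\in\Z$, $0\leq l\leq b/2$, and $\eta=\pm1$, where $\eta$ is immaterial if $l=b/2$. The product of $(-1)^{\lfloor b/2\rfloor+l}\eta^b$ over all rows of all lists must equal a sign fixed by $G_n$. In every list that we construct, $B$ is weakly increasing; this is the order condition $(P')$ of \cite{Ato22a}. We abbreviate $([c,c],0,\eta)$ to $(c;\eta)$, and write $(c;\eta)^k$ for $k$ consecutive copies.

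Attached to $\EE$ is a representation $\pi(\EE)$, which is zero or a member of $\Pi_{\psi_\EE}$ (\cite{Ato22a, HLL26}). We call $\EE$ \emph{tempered} if all its rows have $A=B$ and, in each list, rows in the same column have the same sign. A tempered representation $\pi$ equals $\pi(\EE)$ for the tempered $\EE$ that records its parameter and signs:
\begin{equation}\label{eq tempered list}
\EE_\rho=(0;\eta_0)^{m_0},\ (1;\eta_1)^{m_1},\ (2;\eta_2)^{m_2},\ \dots.
\end{equation}

By \emph{the operators} we mean the row exchanges, the union-intersections $ui$, the compositions $dual\circ ui\circ dual$, and their inverses. Each changes only one list, by a combinatorial rule that depends only on that list. The next theorem rests on work of Xu and Atobe (\cite{Xu21, Ato22a}).

\begin{thm}[{\cite[Theorem 1.4]{HLL22}, \cite[Theorem 1.2]{HLL26}}]\label{thm operators}
If $\pi(\EE)\neq0$ and $\EE'$ is obtained from $\EE$ by one of the operators, then $\pi(\EE')=\pi(\EE)$.
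\end{thm}

We need only three instances of the rules. First, for $0\leq B<c\leq A$, the union-intersection of type $3'$ and its inverse act on adjacent rows by
\begin{equation}\tag{U}\label{eq U}
([c-1,B],0,\eta),\ ([A,c],0,(-1)^{c-B}\eta)\ \longleftrightarrow\ ([A,B],0,\eta).
\end{equation}
Second, for $0\leq c<A$ and $\delta=(-1)^{A-c}\eta$, two row exchanges give
\begin{equation}\tag{R}\label{eq R}
\begin{aligned}
(c;\eta)^2,\ ([A,c],0,\eta)\ &\longleftrightarrow\ (c;\eta),\ ([A,c],1,-\eta),\ (c;\delta)\\
&\longleftrightarrow\ ([A,c],0,\eta),\ (c;\delta)^2.
\end{aligned}
\end{equation}
Third, the involution $dual$ reverses an integral list and changes each row by
\begin{equation}\tag{D}\label{eq D}
([A,B],l,\eta)\ \longmapsto\ ([A,-B],\,l+B,\,(-1)^{\beta-b}\eta),
\end{equation}
where $\beta$ is the sum of the numbers $b$ over the list.

\section{Statement of results}\label{sec results}

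Call a finite list $\FF$ of the form \eqref{eq tempered list} a \emph{tempered list}. No condition is imposed on the product of its signs. Let $\Psi(\FF)$ be the set of multi-segments underlying the lists that can be reached from $\FF$ by the operators. This set is denoted $\Psi(\pi(\FF))$ in \cite{HKT26a}. For the empty list it has one element. Let $sh^1(\FF)$ be the result of replacing each $(c;\eta)$ by $(c+1;\eta)$.

\begin{defn}[cf.\ {\cite[\S3]{HKT26a}}]
A \emph{block} is a tempered list that occupies consecutive columns $p,\dots,q$, with odd multiplicities and alternating signs. The \emph{block decomposition} of a tempered list is obtained by cutting it before the first row of each column that is not a link, and before the last row of each column of positive even multiplicity.
\end{defn}

The following two statements are the main results of \cite{HKT26a}.

\begin{thm}[{\cite[Theorem 3.6]{HKT26a}}]\label{thm block}
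Let $\BB$ be a block in the columns $p,\dots,q$. If $p=q$, then $|\Psi(\BB)|=1$. If $p<q$, let $\BB'$ be $\BB$ without column $q$, and let $\BB''$ be $\BB'$ without column $q-1$. Then
\[
|\Psi(\BB)|=\begin{cases}
3|\Psi(\BB')| & \text{if } p=0,\ m_{q-1}=1,\\
4|\Psi(\BB')|-|\Psi(\BB'')| & \text{if } p=0,\ m_{q-1}\geq3,\\
2|\Psi(\BB')| & \text{if } p>0,\ m_{q-1}=1,\\
3|\Psi(\BB')|-|\Psi(\BB'')| & \text{if } p>0,\ m_{q-1}\geq3.
\end{cases}
\]
\end{thm}

\begin{thm}[{\cite[Theorem 3.7]{HKT26a}}]\label{thm product}
If a tempered list $\FF$ has block decomposition $\BB_1,\dots,\BB_k$, then
\[
|\Psi(\FF)|=|\Psi(\BB_1)|\prod_{i=2}^k|\Psi(sh^1(\BB_i))|.
\]
\end{thm}

We deduce them from a description of $\Psi(\FF)$. For an integral row $r=[A,B]$, put
\[
J(r)=\{c\in\Z \mid |B|\leq c\leq A,\ c\neq B\}.
\]
This is a set of positive integers, and it is empty exactly when $A=B$.

\begin{defn}\label{def compatible}
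An integral multi-segment $\mm$ is \emph{compatible} with a tempered list $\FF$ if the following hold, with rows counted with multiplicity.
\begin{enumerate}
\item[(C1)] Each column $c\geq0$ is covered by exactly $m_c$ rows of $\mm$.
\item[(C2)] The sets $J(r)$, for $r\in\mm$, are pairwise disjoint.
\item[(C3)] If $[A,B]\in\mm$, then every $c\geq1$ with $B<c\leq A$ is a link.
\item[(C4)] If $[A,B]\in\mm$, then $m_c$ is odd for every $c\geq0$ with $B<c<A$.
\end{enumerate}
\end{defn}

\begin{thm}[criterion]\label{thm criterion}\
\begin{enumerate}
\item For a tempered list $\FF$, the set $\Psi(\FF)$ consists of the multi-segments compatible with $\FF$.
\item Let $\EE$ be a tempered extended multi-segment of $G_n$ all of whose lists are integral. Then $\psi\mapsto(\supp_\rho(\psi))_\rho$ is a bijection from $\Psi(\pi(\EE))$ onto $\prod_\rho\Psi(\EE_\rho)$.
\end{enumerate}
\end{thm}

Let $L$ be the set of links of $\FF$. For $c\in L$, define $h_c,t_c\in\{0,1\}$ by
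\begin{align*}
h_c=1&\iff 1,\dots,c\in L\text{ and }m_0,\dots,m_{c-1}\text{ are odd},\\
t_c=1&\iff m_{c-1}\text{ is odd and at least }3.
\end{align*}

\begin{thm}[closed formula]\label{thm formula}
With $\one_X$ the indicator function of $X$, we have
\begin{equation}\label{eq formula}
|\Psi(\FF)|=\sum_{X\subseteq L}\ \prod_{c\in X}\bigl(1+h_c+t_c\one_X(c-1)\bigr).
\end{equation}
\end{thm}

\begin{exmp}
Let $\FF=(0;-),(1;+)^3,(2;-)$. Then $L=\{1,2\}$, and \eqref{eq formula} gives $1+2+2+2\cdot3=11$. By (C1), a compatible multi-segment is determined by its rows with $A\neq B$. Nine of the eleven have at most one of $[1,0]$, $[1,-1]$ together with at most one of $[2,1]$, $[2,-2]$. The other two have $[2,0]$ or $[2,-1]$ alone.
\end{exmp}

\section{Constraints from Jacquet modules}\label{sec necessary}

In this section, we show that compatibility is necessary. The first lemma holds for any member of a packet.

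\begin{lemma}\label{lem bound}
Suppose that $\pi\in\Pi_\psi$ has a weakly increasing word $w$ whose letters are all at least $x$, and in which $y$ occurs $k$ times. Then at least $k$ rows $[A,B]$ of $\supp_\rho(\psi)$ satisfy $x\leq B\leq y\leq A$.
\end{lemma}

\begin{proof}
We first show that $w$ is a word of $\tau_\psi$. Suppose not, and take $s$ and $\psi_\pm$ as in Theorem \ref{thm endoscopy}(1). Write $w$ in any way as a shuffle of $w_+$ and $w_-$. Since $\tau_\psi=\tau_{\psi_+}\times\tau_{\psi_-}$, one of $\Jac_{w_\pm}\tau_{\psi_\pm}$ vanishes. By the statements on twisted transfer in Theorem \ref{thm endoscopy}, the corresponding $\Jac_{w_\pm}\Theta_{\psi_\pm}$ vanishes. By the statements on ordinary transfer, $\Jac_w\Theta_{\psi,s}=0$.

This holds for every $s\in\mathcal S_\psi$. Fourier inversion gives $\sum_{\pi'}\Jac_w\pi'=0$, where $\pi'$ runs over the members of $\Pi_\psi$ with $\langle\cdot,\pi'\rangle=\langle\cdot,\pi\rangle$. No cancellation is possible in this sum, so $\Jac_w\pi=0$, a contradiction.

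Hence $w$ is a shuffle of words of the representations $u[A,B]$, one for each row of $\supp_\rho(\psi)$, and these words are weakly increasing. Such a word takes at most one letter from each factor of \eqref{eq Speh}, so its letters are distinct and lie between $B$ and $A$. If it is nonempty, it begins with $B$, and so $B\geq x$. The $k$ occurrences of $y$ therefore come from $k$ different rows with $x\leq B\leq y\leq A$.
\end{proof}

Next we find increasing words of a tempered representation.

\begin{lemma}\label{lem words}
Let $\pi$ be tempered, and let $0\leq x\leq y$ be integers.
\begin{enumerate}
\item If $x\geq1$ is not a link, then $\pi\hookrightarrow\rho_x^{m_x}\times\rho_{x+1}^{m_{x+1}}\times\dots\times\rho_y^{m_y}\rtimes\sigma$ for some $\sigma$.
\item If $x<y$ and $m_x=2k$, then $\pi\hookrightarrow\rho_x^{k}\times\rho_{x+1}^{m_{x+1}}\times\dots\times\rho_y^{m_y}\rtimes\sigma$ for some $\sigma$.
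\end{enumerate}
\end{lemma}

\begin{proof}
In Parts (2) and (3) of Theorem \ref{thm tempered}, column $x$ of $\pi'$ is empty, so $x+1$ is not a link of $\pi'$. The multiplicities of the columns beyond $x$ are unchanged. Part (1) follows by induction on $y-x$.

For Part (2), we have $\Delta[x,-x]\hookrightarrow\rho_x\times\Delta[x-1,-x]$, and $\rho_x$ commutes with $\Delta[x,-x]$. Thus $\Delta[x,-x]^k\hookrightarrow\rho_x^k\times\Delta[x-1,-x]^k$. Theorem \ref{thm tempered}(3), followed by Part (1) for $\pi'$ and $x+1$, gives
\[
\pi\hookrightarrow\rho_x^k\times\Delta[x-1,-x]^k\times\rho_{x+1}^{m_{x+1}}\times\dots\times\rho_y^{m_y}\rtimes\sigma'.
\]
Since $\Delta[x-1,-x]$ commutes with $\rho_z$ for $z>x$, we may move its copies to the right and absorb them in $\sigma$.
\end{proof}

\begin{prop}\label{prop necessary}
If $\EE$ is tempered and $\pi(\EE)\in\Pi_\psi$, then $\supp_\rho(\psi)$ is compatible with $\EE_\rho$.
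\end{prop}

\begin{proof}
Condition (C1) is Theorem \ref{thm diagonal}. Let $c\geq1$. By Theorem \ref{thm tempered}(1) and Lemma \ref{lem bound} with $x=y=c$, at least $m_c-1$ of the $m_c$ rows covering $c$ have $B=c$. So $c\in J(r)$ for at most one row $r$, which is (C2).

Suppose that (C3) or (C4) fails for a row $[A,B]$ and a column $c$. By Lemma \ref{lem words}, $\pi(\EE)$ has a weakly increasing word whose letters are at least $c$, and in which $A$ occurs $m_A$ times. Lemma \ref{lem bound} gives $m_A$ rows $[A',B']$ with $0\leq c\leq B'\leq A\leq A'$. These all cover column $A$. So does $[A,B]$, which is not among them because $B<c$. This contradicts (C1).
\end{proof}

\section{Constructing the extended multi-segments}\label{sec sufficient}

In this section, we reach every compatible multi-segment from $\FF$. Call a row $[A,B]$ a \emph{point} if $A=B$, a \emph{chain} if $0\leq B<A$, and a \emph{hat} if $B<0$. For $0\leq B\leq A$, a \emph{staircase} is a run of consecutive rows
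\begin{equation}\label{eq staircase}
(B;(-1)^{A-B}\delta)^{n_B},\ \dots,\ (A-1;-\delta)^{n_{A-1}},\ (A;\delta)
\end{equation}
in which the signs alternate from column to column and every $n_c$ is odd. The next two lemmas extract a chain and a hat from a staircase.

\begin{lemma}\label{lem chain}
The operators transform the staircase \eqref{eq staircase} into
\[
([A,B],0,(-1)^{A-B}\delta),\ (B;\delta)^{n_B-1},\ \dots,\ (A-1;\delta)^{n_{A-1}-1},
\]
and back, without changing the other rows of the list.
\end{lemma}

\begin{proof}
We use induction on $A-B$, the case $A=B$ being trivial. Put $\eta=(-1)^{A-B}\delta$. Apply the inductive hypothesis to the columns $B+1,\dots,A$. This places $([A,B+1],0,-\eta)$ directly after $(B;\eta)^{n_B}$. By \eqref{eq U}, it merges with the last copy of $(B;\eta)$ to give $([A,B],0,\eta)$. By \eqref{eq R}, this row moves in front of the other $n_B-1$ copies, two at a time, and their sign becomes $\delta$. Every step is reversible and preserves $(P')$.
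\end{proof}

\begin{lemma}\label{lem hat}
Suppose that the staircase \eqref{eq staircase} has $B=0$ and is preceded only by rows $[A',B']$ with $B'<-A$. Let $1\leq C\leq A$. Put $\delta_c=(-1)^{C-1-c}\delta$ for $0\leq c<C$. Then the operators transform the staircase into
\begin{multline*}
([A,-C],C,(-1)^A\delta),\ (0;\delta_0)^{n_0},\ \dots,\ (C-1;\delta_{C-1})^{n_{C-1}},\\
(C;\delta)^{n_C-1},\ \dots,\ (A-1;\delta)^{n_{A-1}-1},
\end{multline*}
without changing the other rows of the list.
\end{lemma}

\begin{proof}
Lemma \ref{lem chain} produces the row $([A,0],0,\eta)$, where $\eta=(-1)^A\delta$. Consider the replacement
\begin{equation}\label{eq hat}
([A,0],0,\eta)\ \longrightarrow\ ([A,-C],C,\eta),\ ([C-1,0],0,(-1)^{A-C+1}\eta).
\end{equation}
It preserves $(P')$. It increases $\beta$ by $2C$, so the other rows have the same images under \eqref{eq D} before and after. With $\eta'=(-1)^{\beta-A-1}\eta$, the dual of \eqref{eq hat} is
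\[
([A,0],0,\eta')\ \longrightarrow\ ([C-1,0],0,\eta'),\ ([A,C],0,(-1)^C\eta'),
\]
which is \eqref{eq U}. So \eqref{eq hat} is the inverse of an operator $dual\circ ui\circ dual$.

The second new row in \eqref{eq hat} is $([C-1,0],0,(-1)^{C-1}\delta)$. To finish, apply Lemma \ref{lem chain} backwards to this row and the points in the columns $0,\dots,C-2$.
\end{proof}

\begin{prop}\label{prop sufficient}
If $\mm$ is compatible with $\FF$, then $\mm\in\Psi(\FF)$.
\end{prop}

\begin{proof}
We first create the hats of $\mm$. A hat $r=[A,-C]$ has $J(r)=\{C,\dots,A\}$. These intervals are disjoint by (C2), and we treat them in decreasing order. Let $Y$ be the union of the intervals treated so far. We maintain the following property, which holds for $\FF$ with $Y=\emptyset$.
\begin{itemize}
\item[$(*)$] The list consists of the hats created so far, followed by the points $(c;\epsilon_c)^{m_c-\one_Y(c)}$ for $c=0,1,\dots$, where the signs satisfy $\epsilon_{c-1}\neq\epsilon_c$ for every link $c\notin Y$ of $\FF$.
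\end{itemize}
Let $[A,-C]$ be the next hat, so that every element of $Y$ exceeds $A$. By (C3), (C4), and $(*)$, the points in the columns $0,\dots,A-1$ and the first point in column $A$ form a staircase with $\delta=\epsilon_A$. Lemma \ref{lem hat} creates the hat. Afterwards the signs alternate on $0,\dots,C-1$, equal $\delta$ on $C-1,\dots,A$, and are unchanged from column $A$ on. Thus $(*)$ holds with $C,\dots,A$ added to $Y$.

Now suppose that all hats have been created. By (C1), the number of points in column $c$ is the number of chains and points of $\mm$ covering $c$. Let $r=[A,B]$ be a chain of $\mm$. By (C2) and (C3), $J(r)=\{B+1,\dots,A\}$ consists of links outside $Y$. By (C4) and $(*)$, the last point in column $B$, all points in the columns $B+1,\dots,A-1$, and the first point in column $A$ form a staircase.

By (C2), two chains can share a column only if it is the last column of one and the first column of the other. Such a column holds at least two points, so the staircases are disjoint. Apply Lemma \ref{lem chain} to each of them. The resulting list has the same hats and chains as $\mm$, and it covers each column $c$ exactly $m_c$ times. Its underlying multi-segment is therefore $\mm$.
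\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
For Part (1), one inclusion is Proposition \ref{prop sufficient}. For the other, note that $\Psi(\FF)$ is defined combinatorially, so we are free to choose $\rho$ and the group. Take distinct $\rho,\rho'$ of symplectic type. Put $\EE_\rho=\FF$ and $\EE_{\rho'}=(0;\pm1)$, with the sign chosen so that $\EE$ is a tempered extended multi-segment of an odd special orthogonal group. By Theorem \ref{thm operators}, every $\mm\in\Psi(\FF)$ equals $\supp_\rho(\psi)$ for some $\psi\in\Psi(\pi(\EE))$. So $\mm$ is compatible by Proposition \ref{prop necessary}.

In Part (2), the map is well defined by Proposition \ref{prop necessary} and Part (1). It is injective because a parameter is determined by its rows, and by Theorem \ref{thm diagonal} only the $\rho$ occurring in $\EE$ can occur in $\psi$. It is surjective by Theorem \ref{thm operators}, applied to one $\rho$ at a time.
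\end{proof}

\section{\texorpdfstring{The count $|\Psi(\FF)|$}{The count}}\label{sec count}

\begin{proof}[Proof of Theorem \ref{thm formula}]
For a compatible $\mm$, put $X(\mm)=\bigcup_{r\in\mm}J(r)$. This is a subset of $L$ by (C3). Fix $X\subseteq L$. By Theorem \ref{thm criterion}(1), it suffices to show that the term of $X$ in \eqref{eq formula} counts the compatible $\mm$ with $X(\mm)=X$.

We build $\mm$ one column at a time. Let $M_c$ be the set of $\mm$ that are compatible with the part of $\FF$ in the columns $0,\dots,c$ and have $X(\mm)=X\cap\{1,\dots,c\}$. Then $|M_0|=1$. For $c\geq1$, we map $M_c$ to $M_{c-1}$ by deleting the rows $[c,\pm c]$ and shortening every other row $[c,B]$ to $[c-1,B]$. Let us count the preimages $\mm$ of a given $\mm'\in M_{c-1}$.

If $c\notin X$, there is one preimage, obtained by adding $m_c$ copies of $[c,c]$. If $c\in X$, then $\mm$ has $m_c-1$ copies of $[c,c]$ and one row $r$ with $c\in J(r)$, and $r$ determines $\mm$. There are three candidates for $r$.
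\begin{enumerate}
\item[(a)] $r=[c,-c]$. By (C3) and (C4), this is allowed exactly when $h_c=1$.
\item[(b)] $r$ lengthens a point $[c-1,c-1]$ of $\mm'$. This is allowed whenever such a point exists, that is, when $m_{c-1}>\one_X(c-1)$.
\item[(c)] $r$ lengthens the row $r'\in\mm'$ with $c-1\in J(r')$. This row exists when $c-1\in X$. By (C4), lengthening it is allowed exactly when $m_{c-1}$ is odd.
\end{enumerate}
Since $c$ is a link, $m_{c-1}\geq1$. So (b) and (c) together give $1+t_c\one_X(c-1)$ choices. Hence $|M_c|=(1+h_c+t_c\one_X(c-1))\,|M_{c-1}|$ for $c\in X$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm block}]
Here $L=\{p+1,\dots,q\}$, which settles the case $p=q$. Let $p<q$, and write $N,N',N''$ for the sums \eqref{eq formula} of $\BB,\BB',\BB''$. The terms of $N$ with $q\notin X$ add up to $N'$. Likewise, the terms of $N'$ with $q-1\notin X$ add up to $N''$, so those with $q-1\in X$ add up to $N'-N''$. Therefore
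\[
N=N'+(1+h_q)N'+t_q(N'-N'').
\]
Finally, $h_q=1$ exactly when $p=0$, and $t_q=1$ exactly when $m_{q-1}\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm product}]
Let $\BB_i$ occupy the columns $p_i,\dots,q_i$. Then $L$ is the disjoint union of the sets $L_i=\{p_i+1,\dots,q_i\}$. Put $\BB_1^*=\BB_1$ and $\BB_i^*=sh^1(\BB_i)$ for $i\geq2$, and identify $L_i$ with the set of links of $\BB_i^*$. Let $X\subseteq L$ and $c\in X\cap L_i$. We check that the factor of $c$ in \eqref{eq formula} is the same for $(\FF,X)$ as for $(\BB_i^*,X\cap L_i)$.

In both cases, $h_c=1$ exactly when $i=1$ and $p_1=0$. If $c>p_i+1$, then $c-1\in L_i$ and column $c-1$ lies entirely in $\BB_i$, so the terms $t_c\one_X(c-1)$ agree. If $c=p_i+1$, this term vanishes for $\BB_i^*$. It also vanishes for $\FF$: if $p_i\in L$, then the cut before $\BB_i$ falls inside column $p_i$, so $m_{p_i}$ is even and $t_c=0$.

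Hence the sum \eqref{eq formula} for $\FF$ is the product of the sums for the $\BB_i^*$.
\end{proof}

\end{document}
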